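# Optimal Quantum State Readout via Filtering and Rational Fitting

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the cost of reading out a linear combination of $K$ discrete Lorentzian functions with unknown centers, widths, and complex coefficients. To reach infidelity $\delta$, $\Theta(K/\delta)$ copies of the state are necessary and sufficient. With the preparation unitary and its inverse, the cost is $\Theta(K/\sqrt\delta)$ queries. These bounds have no logarithmic factors and do not depend on the grid size, the peak separation, or the condition number of the overlap matrix. The method needs no initial guess, tolerates model error, and uses polynomially many gates and classical steps. For functions whose $s$th derivative has bounded variation, it reaches error $\varepsilon$ with $O(\varepsilon^{-1-1/(s+1)})$ queries. This exponent is optimal and improves on that of the recent Legendre readout.

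## I. INTRODUCTION

Tomography of an arbitrary $N$-dimensional pure state to infidelity $\delta$ takes about $N/\delta$ copies [1], or about $N/\sqrt\delta$ uses of a preparation unitary and its inverse [2]. When the amplitudes store the solution of a differential equation on $N=2^n$ grid points, this cost can cancel the speedup of the solver. An efficient readout must therefore use the structure of the solution.

One approach expands the solution in a fixed orthogonal basis, such as Fourier modes [3], Legendre polynomials [4], or precomputed modes [5]. A fixed basis needs many terms when the solution has narrow peaks at unknown positions.

Nishi *et al.* [6] proposed fitting $K$ non-orthogonal Lorentzian functions (LFs) with adjustable centers and widths to measured overlaps. Their general bounds on the number of state preparations, without and with amplitude estimation, are

$$
O\!\left(\frac{m_{\rm eval}K\kappa^2}{\delta\,\Delta\lambda^2}\right),\qquad
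O\!\left(\frac{m_{\rm eval}\sqrt K\,\kappa}{\sqrt\delta\,\Delta\lambda}\right). \tag{1}
$$

Here $\kappa$ is the condition number of the overlap matrix, $\Delta\lambda\le1$ is a spectral gap, and $m_{\rm eval}\ge K$ is the number of overlaps evaluated. Even for known peaks, these bounds are no better than $K^2\kappa^2/\delta$ and $K^{3/2}\kappa/\sqrt\delta$, and $\kappa$ diverges as peaks merge. Unknown peaks are located by a heuristic search. Aguirre and Sanz [4] recently noted that dictionary methods of this kind still lack an a priori cost bound.

In this study, we replace Eq. (1) by $O(K/\delta)$ and $O(K/\sqrt\delta)$ for unknown peaks, and we prove that both bounds are optimal. We treat the whole linear combination as one rational function, so individual peaks never have to be resolved. Each round attenuates the current estimate, reads the filtered state to constant accuracy, and refits a rational function of degree $O(K)$.

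Refining a constant-accuracy estimator in rounds follows Haah *et al.* [7], and learning from residual states is used by Arunachalam and Dutt [8]. The contribution here is a pair of results that keep every round at $O(K)$ filtered copies. One shows that a rational state on any grid is close to a step function with $O(K)$ pieces. The other is a rational fitting algorithm with a global error guarantee.

Section II develops the method and Sect. III applies it. Section IV discusses limitations and related algorithms, and Sect. V concludes. The longer derivations are in the appendices. All results are analytical.

## II. METHOD

### A. Rational states

Let $|\psi\rangle=U_{\rm tgt}|0\rangle$ be the target state. For nonzero vectors, define

$$
D(u,v)=\sqrt{1-\frac{|\langle u|v\rangle|^2}{\|u\|^2\|v\|^2}}=\min_{c\in\mathbb C}\frac{\|u-cv\|}{\|u\|}.
$$

This is the trace distance between the corresponding states, and $D^2$ is their infidelity.

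We list the even grid points first and the odd points second, which only relabels the qubits. A vector then consists of two *halves*, each a function on $X=\{0,\dots,M-1\}$ with $M=N/2$. Intervals and step functions refer to this order.

Let $\mathcal P_K$ be one of the following real function spaces. The choice is fixed throughout.

- **Periodic case:** trigonometric polynomials of degree at most $K$ in $2\pi x/M$. We put $z(x)=(M/2\pi)e^{2\pi ix/M}$.
- **Nonperiodic case:** polynomials of degree at most $2K$ in $x$. We put $z(x)=x$.

In both cases, $\mathcal P_K$ has dimension $2K+1$, and its nonzero elements have at most $2K$ zeros in $[0,M)$. Also, $\mathcal P_K\mathcal P_L\subset\mathcal P_{K+L}$.

Let $\mathcal R_K$ be the set of ratios $p/q$ with $p,q\in\mathcal P_K$ and $q>0$ on $X$. Let $\mathcal C_K$ be the set of vectors in which each half has the form $(p_1+ip_2)/q$, under the same conditions. The set $\mathcal C_K$ is closed under complex scaling, and

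$$
\mathcal C_K+\mathcal C_L\subset\mathcal C_{K+L}. \tag{2}
$$

### B. Readout at constant accuracy

**Lemma 1.** *Let $K\ge1$ and $0<\gamma<1$. Let $f=p/q$, where $q\in\mathcal P_K$ is positive on $X$ and $p$ is a vector with any finite number of components in $\mathcal P_K$. There is a step function $h$ with $O(K/\gamma^4)$ pieces such that $\|f-h\|\le\gamma\|f\|$ on $X$. For a given $f\in\mathcal R_K$, an $h$ with this accuracy and $O(Kn/\gamma^2)$ pieces can be computed by root finding.*

The proof is in Appendix A. Its continuous counterpart is Pekarskii's inequality for derivatives of rational functions [9]. We give a direct argument because the grid values do not control $f$ between grid points.

The pieces can be located by sampling, as in classical density estimation [10]. We use two known facts.

- **(F1)** With probability at least $1-\eta$, a sample of size $O(\gamma^{-2}[m\log(1/\gamma)+\log(1/\eta)])$ meets every union of $m$ intervals whose probability exceeds $\gamma^2$. This is the net theorem for a class of VC dimension $2m$ [11].
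- **(F2)** Measuring $O(\gamma^{-2}[d+\log(1/\eta)])$ copies of a $d$-dimensional pure state in Haar-random bases gives, in polynomial time, an estimate with $D\le\gamma/2$ with probability at least $1-\eta$. This follows from Theorem 2 of Ref. [12] by taking the leading eigenvector.

**Lemma 2.** *Fix $0<\gamma\le1/10$. Suppose that a unit vector $\chi$ lies within distance $\gamma$ of a vector in $\mathcal C_K$. Then $O_\gamma(K+\log(1/\eta))$ copies give, with probability at least $1-\eta$, a unit step vector $\hat\chi$ with $D(\chi,\hat\chi)\le3\gamma$.*

*Proof.* After optimal rescaling, the nearby vector in $\mathcal C_K$ has norm at most one. Lemma 1 then gives a step function $h$ with $m=O(K/\gamma^4)$ pieces and $\|\chi-h\|\le2\gamma$.

Draw the sample of (F1) by measuring $\chi$ in the computational basis. Divide the grid into cells, with one cell for each observed point and one for each maximal interval of unobserved points. Let $\Pi$ project onto the vectors that are constant on every cell. Its rank is $O_\gamma(K+\log(1/\eta))$.

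The function $h$ is nonconstant on at most $m$ cells. These cells contain no sample, so their total probability is at most $\gamma^2$ by (F1). Setting $h$ to zero on them gives a vector in the range of $\Pi$. Hence

$$
\|\chi-\Pi\chi\|^2\le4\gamma^2+\gamma^2. \tag{3}
$$

Postselect fresh copies on $\Pi$, which succeeds with probability at least $0.95$, and apply (F2) in its range. The total error is at most $(\sqrt5+1/2)\gamma<3\gamma$. ∎

### C. Rational fitting

Repeated use of Lemma 2 alone would multiply the complexity of the estimate in every round. The following classical step prevents this growth.

**Lemma 3.** *Suppose that we are given $K\ge1$, $\tau>0$, and a real step function $g$ on $X$ with $P$ pieces. Assume that $\|g-f\|\le\tau$ for some unknown $f\in\mathcal R_K$. A randomized algorithm returns $r\in\mathcal R_{2K}$ with $\|g-r\|\le\sqrt{65}\,\tau$ with probability at least $1/2$, and otherwise reports failure. It takes an expected $\mathrm{poly}(n,K,P)$ classical steps.*

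A *classical step* is a real arithmetic operation, an elementary function evaluation, or a root computation or linear program of polynomial size. Lemma 3 is proved in Appendix B.

### D. Readout of quantum states

For a unit vector $\phi$ and $0<\theta\le1$, define

$$
F=1-(1-\theta)|\phi\rangle\langle\phi|,\qquad
G=\theta F^{-1}=\theta+(1-\theta)|\phi\rangle\langle\phi|.
$$

To implement the filter $F$, we undo the preparation of $\phi$, rotate an ancilla by $\arccos\theta$ if the register is $|0\rangle$, and redo the preparation. We then postselect the ancilla on $|0\rangle$.

**Procedure 1.** Set $\gamma=1/300$ and let $\phi$ be the uniform superposition. For $\theta=1,1/2,1/4,\dots$, as long as $\theta>\sqrt\delta$, perform the following steps.

1. Prepare copies of $\chi=F\psi/\|F\psi\|$.
2. Apply Lemma 2, with $5K$ in place of $K$, to obtain $\hat\chi$. Compute the step vector $g=G\hat\chi/\|G\hat\chi\|$.
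3. Apply Lemma 3 with $\tau=8\gamma\theta$ to the real and imaginary parts of both halves of $g$. Combine the four results into $r\in\mathcal C_{4K}$.
4. Use Lemma 1 to approximate $r$ by a step vector with relative error $\gamma\theta/4$. Normalize it to obtain the next $\phi$.

The output is the last $r$.

To prove correctness, assume that

$$
D(\psi,f)\le\sqrt\delta/600\quad\text{for some } f\in\mathcal C_K, \tag{4}
$$

and that all subroutines succeed. We show that each round begins with

$$
D(\psi,\phi)\le\theta,\qquad D(\phi,r_0)\le\gamma\theta/2\quad\text{for some } r_0\in\mathcal C_{4K}. \tag{5}
$$

This is immediate for $\theta=1$. If it holds at $\theta$, then

$$
\|F\psi\|^2=\theta^2+(1-\theta^2)D(\psi,\phi)^2\in[\theta^2,2\theta^2]. \tag{6}
$$

By Eqs. (2), (4), and (5), the vector $F\psi=\psi-(1-\theta)\langle\phi|\psi\rangle\phi$ lies within $\gamma\theta$ of a vector in $\mathcal C_{5K}$. Thus $\chi$ satisfies the hypothesis of Lemma 2, and $D(\chi,\hat\chi)\le3\gamma$.

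Undoing the filter reduces this error by a factor of order $\theta$. We have $G\chi\propto\psi$ and $\|G\chi\|=\theta/\|F\psi\|\ge2^{-1/2}$. Since $\|G\|=1$ and $\|\chi-c\hat\chi\|\le3\gamma$ for some $|c|\le1$, we also have $\|G\hat\chi\|\ge2^{-1/2}-3\gamma$.

Now $D(u,v)=\|u\wedge v\|/(\|u\|\|v\|)$. The two largest singular values of $G$ are $1$ and $\theta$, so $\|Gu\wedge Gv\|\le\theta\|u\wedge v\|$. Therefore

$$
D(\psi,g)\le\frac{3\gamma\theta}{2^{-1/2}(2^{-1/2}-3\gamma)}\le7\gamma\theta. \tag{7}
$$

Equations (4) and (7) place $g$ within $\tau$ of a vector in $\mathcal C_K$, so Lemma 3 applies to all four components. It gives $\|g-r\|\le2\sqrt{65}\,\tau\le136\gamma\theta$.

Both $r$ and the new $\phi$ are thus within trace distance $144\gamma\theta<\theta/2$ of $\psi$. Step 4 ensures $D(\phi,r)\le\gamma\theta/4$, which establishes Eq. (5) at $\theta/2$. In the last round $\theta/2\le\sqrt\delta$, so the output has infidelity at most $\delta$.

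### E. Amplitude amplification

By Eq. (6), one filtered copy costs at most $\theta^{-2}$ target copies on average. If $U_{\rm tgt}^\dagger$ is available, amplitude amplification [13] lowers this cost to $O(1/\theta)$.

Write $\|F\psi\|=\sin\varphi$. For $\theta\le1/2$, Eq. (6) implies $\theta\le\varphi\le\pi\theta/2$. After $1/(2\theta)$ amplification steps, the angle is

$$
(1/\theta+1)\varphi\in[1,3\pi/4].
$$

Postselection then succeeds with probability at least $1/2$ and leaves exactly the state $\chi$. No controlled version of $U_{\rm tgt}$ is needed.

### F. Computational cost

**Theorem 1.** *Let $K\ge1$ and $0<\delta,\eta<1$, and assume Eq. (4). With probability at least $1-\eta$, Procedure 1 returns $r\in\mathcal C_{4K}$ with infidelity at most $\delta$. It uses either*

$$
O\!\left(\frac{K+\log(1/\eta)}{\delta}\right)\ \text{copies}
\qquad\text{or}\qquad
O\!\left(\frac{K+\log(1/\eta)}{\sqrt\delta}\right)\ \text{queries} \tag{8}
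$$

*to $U_{\rm tgt}$ and $U_{\rm tgt}^\dagger$. The implied constants are absolute, and copies are measured one at a time. The number of additional gates and the expected number of classical steps are $\mathrm{poly}(n,K,1/\delta,\log(1/\eta))$.*

*Proof.* Number the rounds $i=1,2,\dots$ backward from the last, so that $\theta_i>2^{i-1}\sqrt\delta$. Allow round $i$ a failure probability $2^{-i}\eta$. It then needs $O(i+\log(1/\eta))$ attempts at Lemma 3 and $m_i=O(K+i+\log(1/\eta))$ filtered copies.

By a Chernoff bound, these are obtained from $O(m_i/\theta_i^2)$ target copies or $O(m_i/\theta_i)$ queries. We abort if a budget is exceeded. Summing over $i$ gives Eq. (8).

Every step vector in the procedure has $O(Kn/\delta+\log(1/\eta))$ pieces. A piece is a union of at most $2n$ dyadic intervals, so binary-tree state preparation [14] needs only polynomially many gates. This implements the filter. It also implements (F2), because each random basis vector is a step vector and the corresponding projectors can be tested in sequence. Lemma 3 and linear algebra on step vectors account for the classical cost. ∎

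The value of $K$ need not be known. Run the procedure with accuracy $\delta/4$ for $K=1,2,4,\dots$. After each run, measure the projector onto the final $\phi$ to distinguish infidelity at most $\delta/4$ from infidelity above $\delta$, and return the first $\phi$ that passes. With failure probability $1/(20K)$ for each run and each test, a test costs $O(\log(2K)/\delta)$ copies, or $O(\log(2K)/\sqrt\delta)$ queries by amplitude estimation [13]. With probability at least $2/3$, the result is correct and the total cost is dominated by the first $K$ that satisfies Eq. (4) for $\delta/4$.

## III. APPLICATIONS

In this section, the required success probability is $2/3$. The lower bounds hold for sufficiently small error and are proved in Appendix C.

### A. Discrete Lorentzian function states

The LF state with decay rate $a>0$ and integer center $k_c$ has amplitudes [6]

$$
\langle k|L;a,k_c\rangle\propto\frac{1-(-1)^{k-k_c}e^{-aN/2}}{\cosh a-\cos[2\pi(k-k_c)/N]}.
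$$

On each half, the numerator is constant and the denominator is a positive element of the periodic space $\mathcal P_1$. By Eq. (2), every linear combination of $K$ LFs belongs to $\mathcal C_K$.

**Corollary 1.** *For $2\le K\le N$, reading out an arbitrary linear combination of $K$ unknown LFs to infidelity $\delta$ takes $\Theta(K/\delta)$ copies or $\Theta(K/\sqrt\delta)$ queries. The upper bounds also hold for targets within trace distance $\sqrt\delta/600$ of such a combination.*

The lower bounds hold even when the centers and widths are given. Not knowing the peaks therefore costs only a constant factor.

A description by exactly $K$ LFs requires no further measurements. Some $K$-LF state lies within trace distance $2\sqrt\delta$ of the output $r$, and every such state has infidelity at most $9\delta$ with the target. Finding one is a classical search, for which we claim no time bound.

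### B. Functions of finite smoothness

Let $\langle k|\psi\rangle=u(k/N)/\sqrt N$ for a complex function $u$ on $[0,1]$. Fix an integer $s\ge1$ and $V>0$. Assume that $u^{(s-1)}$ is absolutely continuous and that $u^{(s)}$ has total variation at most $V$.

Popov's theorem [15] states that a real function of this kind has, for every $m\ge s$, a rational approximation of degree at most $m$ with uniform error at most $C_sV/m^{s+1}$. The approximant has no poles on $[0,1]$, so its denominator can be taken positive there.

Apply this theorem to the real and imaginary parts of $u$. A uniform error in $u$ bounds the $\ell_2$ error in $\psi$. Thus Eq. (4) holds in the nonperiodic case with $\delta=\varepsilon^2$ and $K=O_{s,V}(\varepsilon^{-1/(s+1)})$.

**Corollary 2.** *These states can be read out to trace distance $\varepsilon$ with*

$$
O(\varepsilon^{-2-1/(s+1)})\ \text{copies}\qquad\text{or}\qquad O(\varepsilon^{-1-1/(s+1)})\ \text{queries}.
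$$

*Both bounds are optimal when $N\ge C_{s,V}\,\varepsilon^{-1/(s+1)}$.*

For the same class, the best 2-norm bound of Ref. [4] is $\widetilde O(\varepsilon^{-1-2/(2s+1)})$ queries. Our exponent is smaller for every $s$; for example, it is $3/2$ instead of $5/3$ at $s=1$. That work measures error in the continuous norm, whereas we measure it on the grid and up to a global phase.

### C. Multidimensional Lorentzian states

Consider a fixed number $\nu$ of coordinates, with $K$ unknown LFs on each axis and $2\le K\le N$.

**Corollary 3.** *Reading out an arbitrary linear combination of the $K^\nu$ product states takes $\Theta(K^\nu/\delta)$ copies or $\Theta(K^\nu/\sqrt\delta)$ queries, if classical time is not restricted.*

*Proof.* Replace $\mathcal C_K$ by the set of vectors that have the form in Lemma 1 on each half of each coordinate, with the other coordinates labeling the components of $p$. This set contains the target and satisfies Eq. (2).

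Applying the proof of Lemma 2 to each coordinate gives $\nu$ commuting projectors, each satisfying Eq. (3). Their product has rank $O((K+\log(1/\eta))^\nu)$ and changes $\chi$ by at most $\sqrt{5\nu}\,\gamma$.

Replace step 3 by an exhaustive search over the denominators. In step 4, project onto the product of the partitions from Lemma 1, each taken with accuracy $\gamma\theta/(4\sqrt\nu)$. The induction of Sect. II D then holds with a smaller constant $\gamma$ depending on $\nu$. The costs sum as before, since $\sum_i(K+i)^\nu2^{-i}=O(K^\nu)$. ∎

## IV. DISCUSSION

### A. Applicability of the method

The optimality statements concern the number of target preparations, which is also the quantum cost counted in Ref. [6]. Our filter circuits are larger than an overlap test, so the method is best suited to an expensive $U_{\rm tgt}$. The constants in the proofs are large, and we make no claim of an advantage for small instances.

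The classical cost is stated in real arithmetic, and finite-precision effects are not analyzed. We assume a pure target, so the readout of spectra from a mixed phase-estimation register, also considered in Ref. [6], is not covered.

### B. Relation to existing algorithms

**Sparse and fixed-basis readout.** States with $K$ nonzero amplitudes in a known basis can be learned from about $K/\delta$ copies; see Sen [16] and references therein. This is the limit $a\to0$ of Corollary 1. At finite width, a single LF with $a=N^{-1/2}$ already needs order $\sqrt N$ terms in both the computational and Fourier bases. Sparse tomography in these bases, and Fourier readout [3], therefore do not give a bound that is uniform in the width.

**Tensor-network tomography.** After a Fourier transform, a combination of $K$ LFs is a matrix-product state of bond dimension at most $2K$. General learners for such states [17, 18] give copy bounds polynomial in $n$, $K$, and $1/\delta$. Theorem 1 removes the dependence on $n$ and attains the optimal dependence on the other two parameters.

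**Tomography under bounded extent.** Reference [8] treats much more general dictionaries, with a cost that depends on the $\ell_1$ norm of the expansion coefficients. These coefficients can diverge when nearby LFs cancel. Their size never enters our analysis.

## V. CONCLUSIONS

We have shown that a linear combination of $K$ unknown LFs can be read out, up to a constant factor, as cheaply as a state in a known $K$-dimensional subspace. The same method gives the optimal readout rate for one-dimensional functions whose $s$th derivative has bounded variation. Open problems include an efficient fitting step in several dimensions and a bound linear in $K$ for sums of only $K$ multidimensional LFs.

## Appendix A: Approximation of rational states by step functions

We prove Lemma 1. Assume $f\ne0$, and let $u(x)=|f(x)|$ be its Euclidean length at $x$.

### 1. Runs and blocks

The function $u^2=|p|^2/q^2$ is monotone between consecutive zeros of $q$ and of $(|p|^2)'q-2|p|^2q'\in\mathcal P_{3K}$. It is constant if the latter vanishes identically. Hence $X$ splits into $R=O(K)$ intervals, called *runs*, on which $u$ is monotone.

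Number the points of a run by $t=1,\dots,\Lambda$ so that $u$ is nonincreasing. For $2^j\le\Lambda$, let block $j$ consist of the points with $2^j\le t<2^{j+1}$, and give it the weight

$$
w_j=2^ju(2^j)^2.
$$

The sum of $u^2$ over the block is at most $w_j$. Also, $w_0=u(1)^2$, and $w_j\le2\sum_{2^{j-1}<t\le2^j}u(t)^2$ for $j\ge1$. Summing over all runs gives

$$
\sum w_j\le2\|f\|^2. \tag{A1}
$$

### 2. Number of blocks of comparable weight

We claim that, for every $\mu>0$, at most $CK$ blocks have weight in $[\mu,3\mu/2)$, where $C$ is an absolute constant.

Call $j$ a *descent* of its run if $w_j\ge\mu$ and $w_{j+1}<3\mu/2$. For each block in the stated weight range, except the first in its run, take the last earlier block of weight at least $\mu$. That block is a descent, and this assignment is injective. It therefore suffices to show that there are $O(K)$ descents.

Discard the descents with $2^{j+2}>\Lambda$, of which there is at most one per run. Keep the most frequent residue class of $j$ modulo 3 among the rest. Let $T$ descents remain, so that the original number is at most $R+3T$.

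For the $i$th remaining descent, put $\ell_i=2^j$. Let $x_i$ and $y_i$ be the grid points at positions $\ell_i$ and $2\ell_i$ of its run. Then

$$
u(x_i)^2\ge\frac{\mu}{\ell_i},\qquad u(y_i)^2<\frac{3\mu}{4\ell_i}. \tag{A2}
$$

By the selection, the $2T$ open intervals of length $\ell_i$ centered at $x_i$ and at $y_i$ are pairwise disjoint. Let $d_{ik}$ be the distance from $x_i$ to $y_k$, measured around the circle in the periodic case. We have

$$
d_{ik}\ge\frac{\ell_i+\ell_k}{2},\qquad d_{ii}=\ell_i,\qquad
\frac2\pi d_{ik}\le|z(x_i)-z(y_k)|\le d_{ik}. \tag{A3}
$$

Define the $T\times T$ matrix

$$
A_{ik}=\ell_i^{1/4}\ell_k^{3/4}\,
\frac{f(x_i)\cdot[f(x_i)-f(y_k)]}{u(x_i)^2\,[z(x_i)-z(y_k)]}.
$$

This is a rescaled Loewner matrix, for which the following rank bound is classical [19]. The function $y\mapsto f(x_i)\cdot[f(x_i)q(y)-p(y)]$ belongs to $\mathcal P_K$ and vanishes at $x_i$. Dividing it by $z(x_i)-z(y)$ leaves a polynomial of degree at most $2K-1$ in $z(y)$, times $z(y)^{-K}$ in the periodic case. All rows of $A$ thus lie in one space of dimension at most $2K$.

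Equations (A2) and (A3) give

$$
|A_{ii}|\ge1-\frac{\sqrt3}{2}>\frac18,\qquad
|A_{ik}|^2\le\frac{\pi^2}{2}\,
\frac{\ell_i^{1/2}\ell_k^{3/2}+\ell_i^{3/2}\ell_k^{1/2}}{d_{ik}^2}. \tag{A4}
$$

Fix $i$. Every point of the interval centered at $y_k$ is at a distance between $\ell_i/2$ and $2d_{ik}$ from $x_i$. Since these intervals are disjoint,

$$
\sum_k\frac{\ell_k}{d_{ik}^{3/2}}\le2^{3/2}\cdot2\int_{\ell_i/2}^\infty t^{-3/2}\,dt=\frac{16}{\sqrt{\ell_i}}.
$$

Using $\ell_k\le2d_{ik}$, we obtain $\sum_k\ell_i^{1/2}\ell_k^{3/2}/d_{ik}^2\le16\sqrt2$. The second term in Eq. (A4) obeys the same bound when summed over $i$ at fixed $k$. Hence $\|A\|_F^2\le16\sqrt2\,\pi^2T<224T$.

The sum of the diagonal moduli is at most the trace norm, which is at most $\sqrt{\operatorname{rank}A}\,\|A\|_F$. Thus

$$
T/8\le\sqrt{448KT}.
$$

This gives $T=O(K)$ and proves the claim.

### 3. Approximation of the length

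Set $\mu_0=\gamma^2\|f\|^2/(24CK)$. By the claim, the blocks of weight below $\mu_0$ have total weight at most

$$
CK\mu_0\sum_{l\ge0}(2/3)^l=\gamma^2\|f\|^2/8.
$$

Set $\tilde u=0$ on them. By Eq. (A1), only $O(K/\gamma^2)$ blocks remain.

Let $B$ be the smallest power of two with $B\ge16/\gamma^2$. Cut each remaining block into pieces of $\max(1,2^j/B)$ points, allowing a shorter last piece. On each piece, let $\tilde u$ be the first value of $u$.

The decreases of $u$ within these pieces sum to at most $u(2^j)$, so the squared error on the block is at most $w_j/B$. By Eq. (A1), $\|u-\tilde u\|\le\gamma\|f\|/2$. After adjacent zero pieces are merged, $\tilde u$ has $O(K/\gamma^4)$ pieces.

### 4. Approximation of the direction

The angle between two nonzero vectors is $\pi$ times the probability that their inner products with a standard Gaussian vector $\xi$ have opposite signs. The function $\xi\cdot p\in\mathcal P_K$ changes sign at most $2K$ times. The angles between successive nonzero values of $f$ therefore sum to at most $2\pi K$.

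Cutting greedily gives a unit-vector step function $v$ with $O(K/\gamma)$ pieces and $|f-uv|\le\gamma u/2$ pointwise. Then $h=\tilde uv$ satisfies $\|f-h\|\le\gamma\|f\|$.

For the computable version, take $v$ to be the sign of the scalar function $f$, and subdivide all of the at most $Rn$ blocks. ∎

## Appendix B: Error bound for rational fitting

We prove Lemma 3. Fitting a rational function within prescribed pointwise tolerances is a linear feasibility problem [20]. The task is to find tolerances with a small sum of squares.

### 1. Algorithm

Put $e=g-f$, which is used only in the analysis. The function $f=p/q$ is monotone between zeros of $q$ and $p'q-pq'$, so at most $6K$ cuts make it piecewise monotone. Thus $X$ splits into at most $W=2(P+6K)$ intervals on which $|e|$ is monotone. Set $\Delta=\tau^2/(Wn)$.

Extend all grid functions to be constant on each $[x,x+1)$. We maintain a partition $\mathcal I$ of $[0,M)$ into dyadic intervals, allowing lengths below one. Initially it has a single interval.

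For each $I\in\mathcal I$ and each $x\in X$ such that $[x,x+1)$ meets $I$, impose the following constraint on $\tilde p,\tilde q\in\mathcal P_{2K}$:

$$
\tilde q(x)\ge1,\qquad |g(x)\tilde q(x)-\tilde p(x)|\le\sqrt{\Delta/|I|}\;\tilde q(x). \tag{B1}
$$

If the system is feasible, return $r=\tilde p/\tilde q$. Integrating the squared tolerance gives

$$
\|g-r\|^2\le\Delta|\mathcal I|. \tag{B2}
$$

Each constraint defines a convex subset of $\mathbb R^{8K+2}$. If the system is infeasible, Helly's theorem supplies an infeasible subsystem of at most $8K+3$ constraints. Choose one of them uniformly at random, bisect its interval, and repeat. Report failure if more than $64Wn$ bisections are needed.

Any returned $r$ has $|\mathcal I|\le65Wn$, so Eq. (B2) gives the stated error. It remains to bound the failure probability and the cost.

### 2. Probability of a useful bisection

Call a dyadic interval *heavy* if $|I|\max_Ie^2\ge\Delta$. We show that every infeasible subsystem has at least $K+1$ constraints with heavy intervals.

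Suppose otherwise, and let $Y$ be the set of grid points in those constraints, so that $|Y|\le K$. For $\beta>0$, add a narrow peak at each of these points:

$$
f_\beta(x)=f(x)+\sum_{y\in Y}e(y)\frac{\beta}{\beta+|z(x)-z(y)|^2}.
$$

Each added term is in $\mathcal R_1$, so $f_\beta\in\mathcal R_{2K}$. As $\beta\to0$, the error $g-f_\beta$ tends to zero on $Y$ and to $e$ elsewhere.

Every constraint of the subsystem at a point outside $Y$ has $|e(x)|<\sqrt{\Delta/|I|}$. Thus $f_\beta$ meets all tolerances of the subsystem for small $\beta$. Rescaling its numerator and denominator gives $\tilde q\ge1$, contradicting infeasibility.

Each bisection therefore splits a heavy interval with conditional probability at least $(K+1)/(8K+3)>1/8$.

### 3. Number of heavy intervals

Call $I$ *full* if $|I|\min_Ie^2\ge\Delta$. The full intervals containing a point $t$ have distinct dyadic lengths of at least $\Delta/e(t)^2$. Their total number is therefore

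$$
\int_0^M\sum_{\text{full } I\ni t}\frac{dt}{|I|}\le\frac{2\|e\|^2}{\Delta}\le2Wn.
$$

A heavy interval of length at most one is full. Now fix one of the fewer than $n$ larger lengths. At most $W$ intervals of that length cross a boundary between monotone pieces of $|e|$.

Within one piece, every heavy interval except possibly the one nearest the high end has a neighbor of the same length on its higher side. These neighbors are full and distinct. At each such length, the heavy intervals thus outnumber the full ones by at most $2W$.

There are consequently at most $4Wn$ heavy intervals. Each is bisected at most once, so the expected number of bisections is at most $32Wn$. Markov's inequality bounds the failure probability by $1/2$.

### 4. Solving the linear systems

The system (B1) has exponentially many inequalities, but they need not be listed. Add a common nonnegative slack to the tolerance inequalities and minimize it, using nonnegative variables and lexicographic tie-breaking.

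Clarkson's reweighting algorithm [21] solves a linear program with $d$ variables and $m$ inequalities in an expected $O(d\log m)$ rounds. Each round solves a weighted random sample of $O(d^2)$ inequalities and may double the weights of all violated inequalities. Here $d=O(K)$ and $m=O(M+Wn)$.

On each intersection of an interval of $\mathcal I$ with a piece of $g$, violation is a sign condition on an element of $\mathcal P_{2K}$. The violated points form $O(K)$ intervals, which root finding locates. The weights therefore remain step functions with polynomially many pieces, and they can be summed and sampled efficiently.

If the optimal slack is positive, the final sample is itself infeasible at zero slack. Deleting constraints until it is minimal gives the subsystem required above. ∎

## Appendix C: Lower bounds

We use the standard reduction from learning a bit string through small phase shifts [2], together with an adversary argument [22].

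Let $\Pi_1,\dots,\Pi_m$ be mutually orthogonal projectors, and let $\psi_0$ be a unit vector with $\|\Pi_j\psi_0\|^2=1/m$. Let $0\le H_j\le\Pi_j$ have variance at least $1/16$ in the state $\sqrt m\,\Pi_j\psi_0$. For $b\in\{0,1\}^m$, put

$$
Z_b=\exp\Big(i\vartheta\sum_jb_jH_j\Big),\qquad \psi_b=Z_b\psi_0,\qquad \vartheta^2=1920\,\delta\le1.
$$

Let $h,h'$ be independent outcomes of measuring $H_j$ in that state. Then

$$
|\langle e^{i\vartheta H_j}\rangle|^2=\mathbb E\cos[\vartheta(h-h')]\le1-\frac{\vartheta^2}{3}\mathbb E(h-h')^2\le1-\frac{\vartheta^2}{24}.
$$

If $b$ and $b'$ differ in $l$ bits, it follows that $|\langle\psi_b|\psi_{b'}\rangle|\le1-l\vartheta^2/(48m)$. Hence $D(\psi_b,\psi_{b'})^2\ge40\delta l/m$.

Given a successful readout, the nearest state $\psi_{\hat b}$ is within $2\sqrt\delta$ of $\psi_b$. Thus $\hat b$ has at most $m/10$ wrong bits. At success probability $2/3$, the expected fraction of wrong bits is at most $2/5$.

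Choose $b$ and $j$ uniformly, and let $b'$ be $b$ with bit $j$ flipped. The purified final states of the algorithm must satisfy $\mathbb E\,D(\Psi_b,\Psi_{b'})\ge3/5-2/5$. Therefore

$$
\mathbb E\big[1-|\langle\Psi_b|\Psi_{b'}\rangle|\big]\ge\tfrac12\mathbb E\,D^2\ge\frac1{50}. \tag{C1}
$$

**Copies.** We have $|\langle\psi_b|\psi_{b'}\rangle|\ge1-\vartheta^2/(2m)$. With $T$ copies, the left side of Eq. (C1) is at most $T\vartheta^2/(2m)$. Hence $T=\Omega(m/\delta)$, even with collective measurements.

**Queries.** Take $U_{\rm tgt}=Z_bU_0$, where $U_0$ prepares $\psi_0$. One use of $Z_b^{\pm1}$, controlled or not, changes the overlap of the current states by at most

$$
\vartheta\|\Pi_j\Psi_b\|\,\|\Pi_j\Psi_{b'}\|\le\frac\vartheta2\big(\|\Pi_j\Psi_b\|^2+\|\Pi_j\Psi_{b'}\|^2\big).
$$

The average of this quantity is at most $\vartheta/m$. Equation (C1) then requires $\Omega(m/\sqrt\delta)$ queries.

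**Lorentzian states.** As $a\to0$, an LF tends to the basis state at its center. Thus $K\le N$ sufficiently narrow LFs with distinct centers are linearly independent, and their products span a space of dimension $K^\nu$.

Choose $2m$ orthonormal vectors in this space, with $m=\lfloor K^\nu/2\rfloor$, and let $\psi_0$ be their uniform superposition. Let $\Pi_j$ project onto the $j$th pair and $H_j$ onto its second vector. The variance is $1/4$. This proves the lower bounds of Corollary 1 (with $\nu=1$) and Corollary 3.

**Smooth functions.** Fix a smooth function $\zeta$ with values in $[0,1]$ and support in $(1/4,1)$, equal to one on $[1/2,3/4]$. Let $m\le N/2$ be a power of two and let $\psi_0$ be uniform.

In the original grid order, let $\Pi_j$ project onto the $j$th of $m$ equal intervals, and let $H_j$ multiply by $\zeta(mk/N-j+1)$. In that interval, $H_j$ takes each of the values zero and one on at least a quarter of the points. Its variance is therefore at least $1/16$.

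The state $\psi_b$ encodes

$$
u_b(x)=\exp\Big[i\vartheta\sum_jb_j\,\zeta(mx-j+1)\Big],
$$

and the variation of $u_b^{(s)}$ is $O_s(\vartheta m^{s+1})$. We may thus take $m=\Theta_{s,V}(\varepsilon^{-1/(s+1)})$ with $\varepsilon=\sqrt\delta$. This proves the lower bounds of Corollary 2. ∎
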